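\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\Dperm}{D^{\mathrm{perm}}}
\newcommand{\gap}{\mathrm{gap}}

\title{\Large Bin Packing and Discrepancy of Permutations via a Single Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{3-partition} case of \emph{bin packing}, all $n$ items are larger than $\frac14$. Eisenbrand, P\'alv\"olgyi and Rothvo{\ss} proved that the additive integrality gap of the Gilmore--Gomory relaxation is then at most six times the worst-case \emph{discrepancy} of three permutations on $n$ symbols. Their proof rounds a fractional solution, using the linear discrepancy of monotone matrices, the Lov\'asz--Spencer--Vesztergombi theorem and Hall's theorem.

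We give a short proof that needs none of these tools. Take an instance of maximum gap, pack two copies of it optimally, and color the bins once. The smaller color class is almost a packing of one copy, and this bounds the gap.
\end{abstract}

\section{Introduction}

An instance of \emph{bin packing} consists of sizes $s_1,\ldots,s_n\in(0,1]$ and multiplicities $b\in\setZ_{\ge0}^n$. There are $b_i$ items of type $i$, each of size $s_i$, and $OPT(b)$ is the least number of unit bins that hold them all. We keep the sizes fixed and refer to $b$ itself as the instance. The sizes need not be distinct, so a plain list of $n$ items is the case $b=\mathbf 1$.

The possible contents of a bin are the \emph{patterns} $\mathcal P=\{p\in\setZ_{\ge0}^n : s^Tp\le1\}$. Allowing fractions of patterns gives the relaxation of Gilmore and Gomory~\cite{GG},
\begin{equation}\label{eq:LP}
OPT_f(b)=\min\Big\{\sum_{p\in\mathcal P}y_p \;:\; \sum_{p\in\mathcal P}y_p\,p\ge b,\ \ y\ge\mathbf 0\Big\},\tag{LP}
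\end{equation}
whose \emph{additive integrality gap} is $\gap(b):=OPT(b)-OPT_f(b)$.

Following the approximation scheme of Fernandez de la Vega and Lueker~\cite{FL}, Karmarkar and Karp~\cite{KK} bounded the gap for $n$ items by $O(\log^2n)$. Discrepancy methods later reduced this to $O(\log n)$~\cite{HR}. Scheithauer and Terno~\cite{ST} had conjectured that $OPT\le\lceil OPT_f\rceil+1$, but a recent preprint of OpenAI~\cite{OAI} shows that the gap is unbounded. Doron-Arad~\cite{DA} obtains a gap of $\Omega(\log^*OPT)$ already for \emph{3-partition} instances, in which every size exceeds $\frac14$.

\subsection*{Discrepancy theory}

Let $\pi_1,\ldots,\pi_k$ be permutations of the same $n$ symbols. A red-blue coloring of the symbols has \emph{discrepancy} at most $\alpha$ if, in each prefix of each permutation, neither color outnumbers the other by more than $\alpha$. We write $\Dperm_k(n)$ for the least $\alpha$ that can be achieved for every choice of the $k$ permutations. Beck conjectured that $\Dperm_3(n)$ is bounded. Its true order is $\log n$, with the upper bound due to Bohus~\cite{Bohus} and the lower bound to Newman and Nikolov~\cite{NN}.

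The main theorem of Eisenbrand, P\'alv\"olgyi and Rothvo{\ss}~\cite[Theorem~1 and Corollary~6]{EPR} links the two subjects: for $n$ items larger than $\frac1{k+1}$, the gap is at most $2k\cdot\Dperm_k(n)$. They form the matrix of prefix sums of the patterns in a fractional solution and use Hall's theorem to bound the gap by its linear discrepancy. The theorem of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, which rounds a vector with one coloring for each binary digit, reduces linear to hereditary discrepancy. Finally, each submatrix is decomposed into $k$ matrices that correspond to permutations. The other accounts that we know follow the same route.

\subsection*{Our contribution}

We prove their theorem directly, in a slightly more general form.

\begin{theorem}\label{thm:main}
If $s_1,\ldots,s_n>\frac1{k+1}$, then every $b\in\setZ_{\ge0}^n$ satisfies
\[
\gap(b)\;\le\;k\cdot\Dperm_k(2n)\;\le\;2k\cdot\Dperm_k(n).
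\]
In particular, a 3-partition instance with $n$ items has gap at most $6\cdot\Dperm_3(n)$.
\end{theorem}

The linear program in~\cite{EPR} has $b=\mathbf 1$ and admits only $0/1$ patterns. Dropping patterns can only raise the fractional optimum, so Theorem~\ref{thm:main} covers that program as well.

There are two steps.
\begin{enumerate}[i)]
\item One coloring turns a packing of $2b$ into a packing of $b$ with about half as many bins (Section~\ref{sec:halving}). Thus doubling an instance doubles its gap, up to a discrepancy term.
\item Doubling an instance of \emph{maximum} gap cannot increase its gap at all. Hence the maximum is at most the discrepancy term (Section~\ref{sec:gap}).
\end{enumerate}
The saving comes from coloring the bins of an \emph{integral} packing, which need not resemble any optimal fractional solution. We never have to approximate the prefix sums of a fractional vector, so linear discrepancy does not arise. The only outside fact in the proof is that~\eqref{eq:LP} has an optimal basic solution. After the proof we check that nothing is lost: the argument also recovers the sharper constant implicit in~\cite{EPR} and the algorithmic form of the theorem. The lower bounds for rounding algorithms in~\cite{EPR} are a separate result, which we do not treat.

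Several ingredients are borrowed. The $k$ permutations in step~i), and the repair with extra bins for the largest items, are those of~\cite{EPR}. Keeping the smaller color class is a standard device~\cite[Chapter~1]{BN}, and so is the passage to a residual instance in Lemma~\ref{lem:residual}~\cite{KK,ST}. The extremal choice in step~ii) takes the place of the geometric series in~\cite{LSV}. Similar extremal arguments occur in Chobanyan's transference theorem (see~\cite[Chapter~1]{BN}) and in the work of Guruswami, Micciancio and Regev~\cite{GMR} on the covering radius. What appears to be new is to apply such an argument to the bin packing gap itself.

\section{Preliminaries}\label{sec:prelim}

From now on all sizes exceed $\frac1{k+1}$, so a bin holds at most $k$ items. We need two properties of $\Dperm_k$:
\begin{equation}\label{eq:D}
\Dperm_k(m)\;\le\;\Dperm_k(m+1)\qquad\text{and}\qquad\Dperm_k(2n)\;\le\;2\cdot\Dperm_k(n).
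\end{equation}
For the first, append a new symbol to every permutation; all old prefixes remain prefixes. For the second, split the symbols into two sets of size $n$ and color each set according to the permutations induced on it. Every prefix is the disjoint union of two induced prefixes.

\section{Halving a packing via the discrepancy of permutations}\label{sec:halving}

We begin with step~i), which does not involve the linear program.

\begin{lemma}\label{lem:halving}
If $2b$ can be packed into $m$ bins, then $2\cdot OPT(b)\le m+k\cdot\Dperm_k(m)$.
\end{lemma}

\begin{proof}
Number the items of $b$ so that their sizes are $a_1\ge\ldots\ge a_N$, and list the items of $2b$ in the order $a_1,a_1,a_2,a_2,\ldots,a_N,a_N$. An item of the list has \emph{rank} $\ell$ if it is the $\ell$th item of its bin to appear. For $\ell=1,\ldots,k$, let $\pi_\ell$ order the $m$ bins by the position of their item of rank $\ell$. Bins without such an item come last.

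Color the bins with discrepancy at most $\alpha:=\Dperm_k(m)$ for $\pi_1,\ldots,\pi_k$, and name the colors so that at most $m/2$ bins are red. Give each item the color of its bin, see Figure~\ref{fig:halving}.

Among the first $2i$ items of the list, those of rank $\ell$ lie in distinct bins, and these bins form a prefix of $\pi_\ell$. Summing over the $k$ ranks, blue outnumbers red by at most $k\alpha$ among the first $2i$ items. So at least $i-t$ of them are red, where $t:=\lfloor k\alpha/2\rfloor$. For $t<i\le N$, the $(i-t)$th red item therefore exists and has size at least $a_i$.

Now empty the red bins, and put each item $i>t$ of $b$ in the place of the $(i-t)$th red item. Give each item $i\le t$ a bin of its own. This packs $b$ into at most $m/2+k\alpha/2$ bins.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{r|cccccccccccc}
\text{items of }2b & a_1&a_1&a_2&a_2&a_3&a_3&a_4&a_4&a_5&a_5&a_6&a_6\\
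\text{bin} & X&X&\boxed{W}&Z&\boxed{W}&\boxed{Y}&\boxed{Y}&Z&\boxed{W}&X&Z&\boxed{Y}\\
\text{rank} & 1&2&1&1&2&1&2&2&3&3&3&3\\ \hline
\text{items of }b & & &a_2& &a_3&a_4&a_5& &a_6& & &
\end{array}
\]
\caption{An example with $k=3$ and permutations $XWZY$, $XWYZ$, $WXZY$. The boxed bins $W,Y$ are red. This coloring has discrepancy $1$, so $t=1$ suffices and only $a_1$ needs an extra bin.}\label{fig:halving}
\end{figure}

\section{Bounding the gap by doubling a worst instance}\label{sec:gap}

For step~ii) we need a worst instance that uses few bins.

\begin{lemma}\label{lem:residual}
For every instance $b$ there is an instance $r$ with $OPT(r)\le n$ and $\gap(r)\ge\gap(b)$.
\end{lemma}

\begin{proof}
Take an optimal basic solution $y$ for $b$; it has at most $n$ nonzero entries. Open $\lfloor y_p\rfloor$ bins with each pattern $p$, say $z$ bins in all. The items left over form the \emph{residual instance} $r:=\max\{\mathbf 0,\,b-\sum_p\lfloor y_p\rfloor p\}$, where the maximum is taken entrywise. Since $y-\lfloor y\rfloor$ is a fractional solution for $r$, we have
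\[
OPT(r)\ge OPT(b)-z\qquad\text{and}\qquad OPT_f(r)\le OPT_f(b)-z.
\]
Hence $\gap(r)\ge\gap(b)$. Rounding $y-\lfloor y\rfloor$ up packs $r$ into at most $n$ bins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only finitely many instances fit into $n$ bins. By Lemma~\ref{lem:residual}, the maximum $G$ of $\gap(b)$ over all $b\in\setZ^n_{\ge0}$ therefore exists and is attained by some $r$ with $OPT(r)\le n$. Apply Lemma~\ref{lem:halving} with $m=OPT(2r)\le2n$. Since $OPT_f(2r)=2\cdot OPT_f(r)$, we obtain
\[
2G\;=\;2\cdot OPT(r)-2\cdot OPT_f(r)\;\le\;\underbrace{OPT(2r)-OPT_f(2r)}_{=\,\gap(2r)\,\le\,G}\;+\;k\cdot\Dperm_k(2n).
\]
Thus $G\le k\cdot\Dperm_k(2n)$, which is at most $2k\cdot\Dperm_k(n)$ by~\eqref{eq:D}.
\end{proof}

\subsection*{Sharpening the constant}

Theorems~4 and~5 of~\cite{EPR} combine to the bound $(k+1)\cdot\Dperm_k(n)$, which is better than the one stated there. Grouping the items in pairs, in the manner of~\cite{FL}, gives a bound that is at least as good.

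\begin{corollary}
An instance with $n$ items, all larger than $\frac1{k+1}$, has gap at most $k\cdot\Dperm_k(n)+1$.
\end{corollary}

\begin{proof}
We may assume $n\ge2$ and $s_1\ge\ldots\ge s_n$. Let $h:=\lfloor n/2\rfloor$ and form a new instance with $h$ types, having two items of each of the sizes $s_2,s_4,\ldots,s_{2h}$. It arises by shrinking each $s_{2i-1}$ to $s_{2i}$ and deleting the last item if $n$ is odd. So its fractional optimum is no larger than the original one. In any packing of the new instance, the two places of size $s_{2i}$ can take the original items $2i$ and (if present) $2i+1$, and one more bin takes item~$1$. The original gap thus exceeds the new gap by at most $1$. By Theorem~\ref{thm:main}, the new gap is at most $k\cdot\Dperm_k(2h)\le k\cdot\Dperm_k(n)$.
\end{proof}

\section{An algorithm based on halving}

As noted in~\cite{EPR}, an efficient coloring procedure yields an approximation algorithm. This also follows from our two lemmas. Instead of looking for a worst instance, one doubles $\lceil\log_2n\rceil$ times.

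\begin{theorem}
Fix $k$, and suppose that any $k$ permutations of at most $n$ symbols can be colored with discrepancy at most $\alpha$ in polynomial time. Then $n$ items of rational sizes larger than $\frac1{k+1}$ can be packed into at most $OPT_f+2k\alpha+1$ bins in polynomial time.
\end{theorem}

\begin{proof}
The program~\eqref{eq:LP} has $O(n^k)$ variables, so the construction in Lemma~\ref{lem:residual} takes polynomial time. Let $r_0$ be the residual instance of the input, and let $r_{j+1}$ be that of $2r_j$ for $0\le j<T:=\lceil\log_2n\rceil$. Each $r_j$ comes with a packing into at most $n$ bins. The \emph{excess} of a packing is its number of bins minus the fractional optimum of its instance. In particular, we have a packing of $r_T$ with excess at most $n$.

Suppose that $r_{j+1}$ is packed with excess at most $e$. Adding the $z$ bins opened in Lemma~\ref{lem:residual} packs $2r_j$ with excess at most $e$. If this takes more than $2n$ bins, use two copies of the known packing of $r_j$ instead, which only lowers the excess. Splitting the bins into two sets as in Section~\ref{sec:prelim}, we can color them with discrepancy at most $2\alpha$. The construction in Lemma~\ref{lem:halving} then packs $r_j$ with excess at most $e/2+k\alpha$.

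After $T$ such steps, $r_0$ is packed with excess at most $n/2^T+2k\alpha\le1+2k\alpha$. Adding the bins opened at the start gives a packing of the input with the same bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} N.~Bansal and A.~Nikolov. \emph{Discrepancy Theory: An Algorithmic and Geometric Perspective}. arXiv:2608.00140, 2026.

\bibitem{Bohus} G.~Bohus. On the discrepancy of 3 permutations. \emph{Random Structures \& Algorithms}, 1(2):215--220, 1990.

\bibitem{DA} I.~Doron-Arad. Additive $\Omega(\log^* OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.

\bibitem{EPR} F.~Eisenbrand, D.~P\'alv\"olgyi, and T.~Rothvo{\ss}. Bin packing via discrepancy of permutations. \emph{ACM Transactions on Algorithms}, 9(3), 2013. Preliminary version in SODA 2011. Theorem numbers refer to arXiv:1007.2170.

\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. \emph{Combinatorica}, 1(4):349--355, 1981.

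\bibitem{GG} P.~C. Gilmore and R.~E. Gomory. A linear programming approach to the cutting-stock problem. \emph{Operations Research}, 9:849--859, 1961.

\bibitem{GMR} V.~Guruswami, D.~Micciancio, and O.~Regev. The complexity of the covering radius problem. \emph{Computational Complexity}, 14:90--121, 2005.

\bibitem{HR} R.~Hoberg and T.~Rothvoss. A logarithmic additive integrality gap for bin packing. In \emph{SODA}, 2017. arXiv:1503.08796.

\bibitem{KK} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{FOCS}, pages 312--320, 1982.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{NN} A.~Newman and A.~Nikolov. A counterexample to Beck's conjecture on the discrepancy of three permutations. arXiv:1104.2922, 2011. Extended version with O.~Neiman in FOCS 2012.

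\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{ST} G.~Scheithauer and J.~Terno. Theoretical investigations on the modified integer round-up property for the one-dimensional cutting stock problem. \emph{Operations Research Letters}, 20(2):93--100, 1997.

\end{thebibliography}

\end{document}
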